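\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}

\begin{document}

\title{Performance limits of distributed inference over directed networks: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the universal large deviations bounds of Bajovi\'c, Moura, Xavier, and Sinopoli for consensus+innovations inference. These bounds place the performance of every node between that of an isolated node and that of a fusion center, for identically distributed observations and an arbitrary random sequence of stochastic weight matrices. The original proof of the fusion center bound perturbs the states by Gaussian noise and controls a family of changes of measure that depend on time and on the network. We show that one fixed change of measure suffices. When all observations are tilted by the same parameter, every node has the same mean, whatever the weights are, and Chebyshev's inequality finishes the argument. The proof uses no large deviations theorem, and it yields finite time estimates that are uniform over all networks. The same steps also recover the exact rate function for a constant weight matrix.
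\end{abstract}

\section{Introduction}
\label{sec-intro}

In consensus+innovations inference, each of $N$ agents repeatedly updates its estimate with a new observation and averages the result with the estimates of its neighbors. The accuracy of an agent is commonly measured by the exponential rate at which the probability of a given deviation vanishes. There are two natural benchmarks. An agent that never communicates has Cram\'er's rate function $I$, and a fusion center that sees all the data has the rate function $NI$.

Bajovi\'c, Moura, Xavier, and Sinopoli~\cite{BMXS} proved that these benchmarks bound the performance of every agent in every network. The links may be directed and may fail with arbitrary correlations in time, and the network need not ever be connected. In this generality the scaled log-moment generating functions of the states need not converge, so the G\"artner-Ellis theorem does not apply. The proof in~\cite{BMXS} overcomes this by reworking the proof of that theorem, with six auxiliary lemmas and five appendices. In this paper, we show that the lack of convergence can be avoided altogether.

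\mypar{Contributions} We prove the universal bounds~\cite[Theorem~15]{BMXS} in full: in every dimension, for every Borel set, and with no additional condition on the observations or the weights. The main simplification concerns the lower bound on the deviation probabilities. In~\cite{BMXS}, the distribution of the \emph{state} is tilted. This requires a Gaussian perturbation of the state, a tilt for each time and each realization of the network, uniform estimates on these tilts and on the rate functions of the tilted measures, the removal of the perturbation, and Fatou's lemma. We instead tilt the \emph{observations}, all by one parameter, regardless of the weight that each receives. A state is a convex combination of observations with coefficients at most $1/t$, so it concentrates around their new common mean. The cost of the tilt is at most $I(x)$ for each of the $Nt$ observations, which gives the rate $NI(x)$. None of the five devices above is then needed. For the upper bound, one covering by half-spaces replaces both the covering by balls and the proof of exponential tightness. Apart from calculus and compactness, we use only the inequalities of Jensen, Markov, and Chebyshev.

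\mypar{Related work} Large deviations of consensus-based detection over random networks were analyzed in~\cite{Gaussian} for Gaussian observations and in~\cite{NonGaussian} for general ones. The moment estimate in Step~1 of our upper bound is the one used in~\cite{NonGaussian} and~\cite{BMXS}. Reference~\cite{Bajovic22} obtains sharper, node-dependent bounds when the weight matrices are symmetric, independent, and identically distributed. Reference~\cite{CSMS} quantifies the subexponential loss that decentralization causes on a fixed graph. Neither treats arbitrary sequences of weight matrices, and we know of no proof in that generality other than the one in~\cite{BMXS}.

Our tools are classical, and what we contribute is the observation that they suffice here. Exponential tilting goes back to Cram\'er; see~\cite[Section~2.2]{DZ}, and see~\cite{Yu} for entropy versions of the argument. Changing the law of the whole sample in order to limit the accuracy of a consistent estimator is an idea of Bahadur~\cite{Bahadur}. Covering a closed set by finitely many half-spaces follows Ellis~\cite{Ellis}. Lemma~\ref{lemma-tilt} is a finite dimensional case of the Br{\o}ndsted-Rockafellar approximation principle~\cite{BR}, which we prove with Moreau's quadratic regularization~\cite{Moreau}. The same quadratic term appears in~\cite{BMXS} as the contribution of the Gaussian noise; here it serves only to select one vector.

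\mypar{Notation} We write $\|\cdot\|$ for the Euclidean norm and $e_1,\ldots,e_d$ for the canonical basis of $\mathbb R^d$. The interior and the closure of a set $G$ are $G^{\mathrm o}$ and $\overline G$. A matrix is stochastic if it is nonnegative and each of its rows sums to one. The infimum over the empty set is $+\infty$. References to numbered statements of~\cite{BMXS} follow its arXiv version.

\mypar{Paper organization} Section~\ref{sec-setup} describes the model, and Section~\ref{sec-pre} collects preliminaries. Section~\ref{sec-universal} states and proves the universal bounds. Section~\ref{sec-deterministic}, which is not needed for the main result, treats constant weight matrices. Section~\ref{sec-concl} concludes.

\section{Problem setup}
\label{sec-setup}

\mypar{Distributed inference algorithm} At time $t=1,2,\ldots$, agent $i\in\{1,\ldots,N\}$ observes $Z_{i,t}\in\mathbb R^d$. Communication at time $t$ is described by a random $N\times N$ stochastic matrix $W_t$. Starting from $X_{i,0}=0$, the states evolve by
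\begin{equation*}
X_{i,t}=\sum_{j=1}^N [W_t]_{ij}\left(\frac{t-1}{t}X_{j,t-1}+\frac1t Z_{j,t}\right).
\end{equation*}
By induction on $t$,
\begin{equation}
\label{eq-state}
X_{i,t}=\frac1t\sum_{s=1}^t\sum_{j=1}^N w_{js}Z_{j,s},\qquad w_{js}:=[W_t\cdots W_s]_{ij},
\end{equation}
where we suppress the dependence of $w_{js}$ on $i$ and $t$. Products of stochastic matrices are stochastic, and therefore
\begin{equation}
\label{eq-weights}
0\leq w_{js}\leq 1,\qquad \sum_{s=1}^t\sum_{j=1}^N w_{js}=t.
\end{equation}
The proof of the universal bounds uses no other property of the weights.

\mypar{Random model} We work under the hypotheses of~\cite{BMXS}.

\begin{assumption}
\label{ass-model}
\leavevmode
\begin{enumerate}
\item The vectors $Z_{i,t}$ are mutually independent, and the law $\mu_i$ of $Z_{i,t}$ does not depend on $t$.
\item The sequence of weight matrices is independent of the family of all observations.\footnote{The independence hypothesis of~\cite{BMXS} is worded for individual matrices and observations, but it is used there in this joint sense, and it has to be. Let $N=2$ and let the observations be fair signs. Let $W_s$ put all weight on agent $1$ if $Z_{1,s}=Z_{1,1}$, and on agent $2$ otherwise. Each $W_s$ is independent of each single observation. Yet $\mathbb P(X_{i,t}=1)=\frac12(\frac34)^{t-1}$, while $I(1)=\log 2$, so the upper bound fails.}
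\item The log-moment generating functions $\Lambda_i(\lambda):=\log\mathbb E\big[e^{\lambda^\top Z_{i,t}}\big]$ are finite for all $\lambda\in\mathbb R^d$.
\end{enumerate}
\end{assumption}

When the agents are identical, we write $\mu$ and $\Lambda$ for $\mu_i$ and $\Lambda_i$.

\section{Preliminaries}
\label{sec-pre}

In this section, $\mu$ is any law on $\mathbb R^d$ whose log-moment generating function $\Lambda$ is finite everywhere, and
\begin{equation*}
I(x):=\sup_{\lambda\in\mathbb R^d}\ \lambda^\top x-\Lambda(\lambda)
\end{equation*}
is the conjugate of $\Lambda$. Since $\Lambda(0)=0$, we have $I\geq0$.

\mypar{Tilted laws} For $\eta\in\mathbb R^d$, define the probability measure
\begin{equation*}
\mu^{\eta}(dz):=e^{\eta^\top z-\Lambda(\eta)}\,\mu(dz).
\end{equation*}
For every $r>0$, the function $e^{r\|z\|}\leq\sum_{l}\big(e^{r\sqrt d\,z_l}+e^{-r\sqrt d\,z_l}\big)$ is $\mu$-integrable. Hence $\mu^\eta$ has a finite second moment, and differentiation under the integral sign shows that $\Lambda$ is differentiable and that $\mu^\eta$ has mean $\nabla\Lambda(\eta)$.

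A point $x$ with $I(x)<+\infty$ need not be the mean of a tilted law. The following lemma shows that there are such means arbitrarily close to $x$, at no greater cost.

\begin{lemma}
\label{lemma-tilt}
Let $U\subseteq\mathbb R^d$ be open, and let $x\in U$ satisfy $I(x)<+\infty$. Then there is $\eta\in\mathbb R^d$ such that $y:=\nabla\Lambda(\eta)$ satisfies
\begin{equation}
\label{eq-tilt}
y\in U\qquad\text{and}\qquad \eta^\top y-\Lambda(\eta)\leq I(x).
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon>0$, let $f(\lambda)=\lambda^\top x-\Lambda(\lambda)-\frac\epsilon2\|\lambda\|^2$. This function is continuous and is at most $I(x)-\frac\epsilon2\|\lambda\|^2$, so it has a maximizer $\eta$. From $f(\eta)\geq f(0)=0$ we get $\epsilon\|\eta\|^2\leq 2I(x)$, and from $\nabla f(\eta)=0$ we get $y=x-\epsilon\eta$. Thus $\|y-x\|^2\leq 2\epsilon I(x)$, so $y\in U$ if $\epsilon$ is small. Finally, $\eta^\top y-\Lambda(\eta)=\eta^\top x-\Lambda(\eta)-\epsilon\|\eta\|^2\leq I(x)$.
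\end{proof}

\mypar{Chebyshev's inequality for weighted averages} Let $S=\frac1t\sum_{s,j}w_{js}\xi_{js}$, where the $w_{js}$ are constants satisfying~\eqref{eq-weights} and the $\xi_{js}$ are independent vectors with $\mathbb E\|\xi_{js}-\mathbb E\xi_{js}\|^2\leq\sigma^2$ for some $\sigma>0$. Because $w_{js}^2\leq w_{js}$, we have $\mathbb E\|S-\mathbb ES\|^2\leq\sigma^2/t$, and so
\begin{equation}
\label{eq-chebyshev}
\mathbb P\left(\|S-\mathbb ES\|>2\sigma/\sqrt t\right)\leq 1/4.
\end{equation}

\section{Universal bounds for random weight matrices}
\label{sec-universal}

We now state the main result, which is Theorem~15 of~\cite{BMXS}.

\begin{theorem}
\label{theorem-universal}
Let Assumption~\ref{ass-model} hold with $\mu_1=\cdots=\mu_N=\mu$. Then, for every agent $i$ and every Borel set $G\subseteq\mathbb R^d$,
\begin{align}
\label{eq-lower}
-\inf_{x\in G^{\mathrm o}}NI(x)&\leq\liminf_{t\to+\infty}\frac1t\log\mathbb P(X_{i,t}\in G)\\
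\label{eq-upper}
&\leq\limsup_{t\to+\infty}\frac1t\log\mathbb P(X_{i,t}\in G)\leq-\inf_{x\in\overline G}I(x).
\end{align}
\end{theorem}

We derive the two bounds from the finite time estimates~\eqref{eq-finite-upper} and~\eqref{eq-finite-lower} below, whose constants do not depend on the weights. Conditioning on the matrices fixes the weights and, by independence, leaves the law of the observations unchanged. It therefore suffices to prove these estimates for \emph{nonrandom} weights satisfying~\eqref{eq-weights}; taking the expectation over the matrices then gives them in general.

\subsection{Proof of the upper bound}
\label{subsec-upper}

Fix a real number $c<\inf_{x\in\overline G}I(x)$. For $\lambda\in\mathbb R^d$, define the open set
\begin{equation*}
H_\lambda:=\left\{z\in\mathbb R^d:\ \lambda^\top z-\Lambda(\lambda)>c\right\}.
\end{equation*}

\mypar{\underline{\emph{Step 1}}} We bound the probability of each $H_\lambda$. For $w\in[0,1]$, the map $u\mapsto u^w$ is concave, so Jensen's inequality gives $\Lambda(w\lambda)\leq w\Lambda(\lambda)$. By independence and~\eqref{eq-weights},
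\begin{equation*}
\log\mathbb E\left[e^{t\lambda^\top X_{i,t}}\right]=\sum_{s,j}\Lambda(w_{js}\lambda)\leq t\Lambda(\lambda).
\end{equation*}
Markov's inequality now yields $\mathbb P(X_{i,t}\in H_\lambda)\leq e^{-ct}$.

\mypar{\underline{\emph{Step 2}}} We cover $\overline G$ by finitely many of these sets. Every $z\in\overline G$ has $I(z)>c$, and hence lies in some $H_\lambda$. The points that lie in none of the $2d$ sets $H_{\pm e_l}$ form the compact box
\begin{equation*}
B=\left\{z:\ -c-\Lambda(-e_l)\leq z_l\leq c+\Lambda(e_l),\ \ l=1,\ldots,d\right\},
\end{equation*}
and finitely many further sets $H_\lambda$ cover the compact set $\overline G\cap B$. If $K$ is the total number of sets used, the union bound gives
\begin{equation}
\label{eq-finite-upper}
\mathbb P(X_{i,t}\in G)\leq Ke^{-ct}\qquad\text{for all }t\geq1.
\end{equation}
Here $K$ depends only on $\mu$, $G$, and $c$. Letting $t\to+\infty$ and then $c\uparrow\inf_{x\in\overline G}I(x)$ proves the upper bound in~\eqref{eq-upper}. \hfill$\square$

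\subsection{Proof of the lower bound}
\label{subsec-lower}

Fix $x\in G^{\mathrm o}$ with $I(x)<+\infty$; if there is no such point, \eqref{eq-lower} is trivial. Take $\eta$ and $y$ from Lemma~\ref{lemma-tilt}, with $U=G^{\mathrm o}$.

\mypar{\underline{\emph{Step 1}}} We tilt all observations by $\eta$. Let $\mathbb Q$ be the law under which the $Nt$ observations made up to time $t$ are independent with distribution $\mu^\eta$. As laws of these observations, $\mathbb P$ and $\mathbb Q$ are related by
\begin{equation}
\label{eq-density}
\frac{d\mathbb P}{d\mathbb Q}=e^{-Nt\left(\eta^\top Y_t-\Lambda(\eta)\right)},\qquad Y_t:=\frac1{Nt}\sum_{s,j}Z_{j,s}.
\end{equation}
Both $X_{i,t}$ and $Y_t$ are averages of the form~\eqref{eq-state} with weights satisfying~\eqref{eq-weights}. Under $\mathbb Q$, each observation has mean $y$, and hence so do both averages. Choose $\sigma>0$ with $\int\|z-y\|^2\mu^\eta(dz)\leq\sigma^2$. By~\eqref{eq-chebyshev}, the event
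\begin{equation*}
\mathcal E_t:=\left\{\|X_{i,t}-y\|\leq 2\sigma/\sqrt t,\ \ \|Y_t-y\|\leq2\sigma/\sqrt t\right\}
\end{equation*}
satisfies $\mathbb Q(\mathcal E_t)\geq1/2$.

\mypar{\underline{\emph{Step 2}}} We return to $\mathbb P$. On $\mathcal E_t$, the inequality in~\eqref{eq-tilt} gives
\begin{equation*}
\eta^\top Y_t-\Lambda(\eta)\leq I(x)+2\sigma\|\eta\|/\sqrt t.
\end{equation*}
Since $y\in G^{\mathrm o}$, there is $t_0$ such that $G$ contains the closed ball of radius $2\sigma/\sqrt{t_0}$ around $y$. For $t\geq t_0$, the event $\mathcal E_t$ thus implies $X_{i,t}\in G$. Integrating~\eqref{eq-density} over $\mathcal E_t$, we obtain
\begin{equation}
\label{eq-finite-lower}
\mathbb P(X_{i,t}\in G)\geq\frac12\,e^{-NtI(x)-2N\sigma\|\eta\|\sqrt t}\qquad\text{for all }t\geq t_0.
\end{equation}
Here $\eta$, $\sigma$, and $t_0$ depend only on $\mu$, $G$, and $x$. Letting $t\to+\infty$ and then optimizing over $x$ proves~\eqref{eq-lower}, and with it Theorem~\ref{theorem-universal}. \hfill$\square$

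\begin{remark}
The estimates~\eqref{eq-finite-upper} and~\eqref{eq-finite-lower} hold with the same constants for all agents and all networks. They also hold for any other linear estimator~\eqref{eq-state} whose weights satisfy~\eqref{eq-weights} and are independent of the data, whether or not these weights come from products of matrices.
\end{remark}

\begin{remark}
For $N=1$, Theorem~\ref{theorem-universal} is Cram\'er's theorem in $\mathbb R^d$ for an everywhere finite $\Lambda$. Any self-contained proof must therefore establish that theorem, and the proof above needs no further step to handle the network. The case $N=1$ also shows that both bounds are sharp: the state is a plain average of $t$ observations when every $W_t$ is the identity, and of $Nt$ observations when all entries of every $W_t$ equal $1/N$.
\end{remark}

\section{Rate function for deterministic weight matrices}
\label{sec-deterministic}

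The other large deviations result of~\cite{BMXS}, its Theorem~8, allows the agents to be different and takes the weight matrix to be constant. It is deduced there from the G\"artner-Ellis theorem. For completeness, we show that it also follows from the steps of Section~\ref{sec-universal}.

Let $A$ be a stochastic matrix whose second largest eigenvalue in modulus satisfies $|\lambda_2(A)|<1$. Let $a$ be the probability vector with $a^\top A=a^\top$, so that $[A^r]_{ij}\to a_j$ as $r\to+\infty$. Define
\begin{equation*}
\widetilde\Lambda(\lambda):=\sum_{j=1}^N\Lambda_j(a_j\lambda),\qquad \widetilde m:=\sum_{j=1}^N a_j\,\mathbb E[Z_{j,1}].
\end{equation*}
These are the log-moment generating function and the mean of $\sum_j a_jZ_{j,1}$. We denote the conjugate of $\widetilde\Lambda$ by $\widetilde I$.

\begin{theorem}
\label{theorem-deterministic}
Let Assumption~\ref{ass-model} hold with $W_t\equiv A$. Then, for every $i$, the sequence $X_{i,t}$ satisfies the large deviations principle with rate function $\widetilde I$; that is, \eqref{eq-lower} and~\eqref{eq-upper} hold with both $NI$ and $I$ replaced by $\widetilde I$. Moreover, $X_{i,t}\to\widetilde m$ almost surely.
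\end{theorem}

\begin{proof}
We start with the upper bound. By continuity of the $\Lambda_j$ and convergence of Ces\`aro means,
\begin{equation*}
\frac1t\log\mathbb E\left[e^{t\lambda^\top X_{i,t}}\right]=\sum_{j=1}^N\frac1t\sum_{r=1}^t\Lambda_j\left([A^r]_{ij}\lambda\right)\longrightarrow\widetilde\Lambda(\lambda).
\end{equation*}
Fix $c<\inf_{x\in\overline G}\widetilde I(x)$ and define $H_\lambda$ with $\widetilde\Lambda$ in place of $\Lambda$. Markov's inequality gives $\mathbb P(X_{i,t}\in H_\lambda)\leq e^{-ct+o(t)}$ for each $\lambda$, and the finite cover from Step~2 of Subsection~\ref{subsec-upper} completes the bound.

For the lower bound, fix $x\in G^{\mathrm o}$ with $\widetilde I(x)<+\infty$, and apply Lemma~\ref{lemma-tilt} to $\widetilde\Lambda$ and $U=G^{\mathrm o}$ to obtain $\eta$ and $y$. Under $\mathbb Q$, let the observations be independent, with $Z_{j,s}$ having the law $\mu_j^{a_j\eta}$ and hence the mean $y_j:=\nabla\Lambda_j(a_j\eta)$. Then $y=\sum_j a_jy_j$ and
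\begin{equation*}
\frac{d\mathbb P}{d\mathbb Q}=e^{-t\left(\eta^\top Y_t-\widetilde\Lambda(\eta)\right)},\qquad Y_t:=\frac1t\sum_{s,j}a_jZ_{j,s}.
\end{equation*}
Under $\mathbb Q$, the mean of $Y_t$ is $y$, and the mean of $X_{i,t}$ is $\sum_j\big(\frac1t\sum_{r=1}^t[A^r]_{ij}\big)y_j$, which tends to $y\in G^{\mathrm o}$. Choose $\sigma>0$ with $\int\|z-y_j\|^2\mu_j^{a_j\eta}(dz)\leq\sigma^2$ for all $j$. By~\eqref{eq-chebyshev}, with $\mathbb Q$-probability at least $1/2$ both averages are within $2\sigma/\sqrt t$ of their means. Integrating the density over this event gives, for all large $t$,
\begin{equation*}
\mathbb P(X_{i,t}\in G)\geq\frac12\,e^{-t\widetilde I(x)-2\sigma\|\eta\|\sqrt t},
\end{equation*}
which proves the lower bound.

Finally, fix $\rho>0$. Since $\widetilde\Lambda(0)=0$ and $\nabla\widetilde\Lambda(0)=\widetilde m$, there is $\tau>0$ such that $\widetilde\Lambda(\lambda)\leq\lambda^\top\widetilde m+\tau\rho/2$ whenever $\|\lambda\|=\tau$. Taking $\lambda$ in the direction of $z-\widetilde m$ shows that $\widetilde I(z)\geq\tau\rho/2$ whenever $\|z-\widetilde m\|\geq\rho$. By the upper bound, the probabilities $\mathbb P(\|X_{i,t}-\widetilde m\|\geq\rho)$ are summable in $t$, and the Borel-Cantelli lemma gives almost sure convergence.
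\end{proof}

\section{Conclusion}
\label{sec-concl}

We gave an elementary proof that every node of a consensus+innovations network performs, in the large deviations sense, between an isolated node and a fusion center. Both limits follow from the fact that a state is a convex combination of $Nt$ observations with coefficients at most $1/t$. Through Jensen's inequality, this fact makes deviations at least as rare as for an isolated node. Through Chebyshev's inequality, it makes the state follow a common tilt of all the observations, whose cost is the rate of the fusion center. Since the tilt does not depend on the network, no limit theory for the weights is required.

\end{document}
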